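\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\KM}{{\mathbb K}}
\newcommand{\HM}{{\mathbb H}}
\newcommand{\Xx}{{\mathcal X}}
\newcommand{\Yy}{{\mathcal Y}}
\newcommand{\Zz}{{\mathcal Z}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\dd}{{\mathsf d}}
\newcommand{\uf}{{\underline f}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
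\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reg}{reg}

\title[Bulk-Edge Correspondence for Curved Boundaries]{A Direct Proof of Bulk-Edge Correspondence and Kubo Formulas for Curved Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martinian and Stoiber recently showed that the index pairing with a position-space Dirac operator satisfies bulk-edge correspondence for arbitrary boundaries, and that on $\RM^d$ it is computed by a Kubo formula. We give short proofs of both results. After writing the symbol in polar coordinates, bulk-edge correspondence becomes an elementary identity between two Fredholm indices, and no Kasparov product has to be computed. The Kubo formula then follows from a trace defect identity by induction on the number of half-spaces. This argument applies to every space of polynomial growth, in the bulk and at the edge. We also shorten the proof of the degree formula on $\RM^d$.
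\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The strong invariant of a topological insulator can be defined without a Brillouin zone, either as a Fredholm index or as a trace. For a rapidly decaying Fermi projection $p$ on $\ZM^2$, the two descriptions are related by
\[
\Ind\Big(p\,\frac{X_1+iX_2}{|X_1+iX_2|}\,p+1-p\Big)=-2\pi i\,\Tr\big(p\,[[P_{\HM_1},p],[P_{\HM_2},p]]\big),
\]
where $P_{\HM_1},P_{\HM_2}$ project onto the coordinate half-planes \cite{ASS,BES}. Bulk-edge correspondence identifies this integer with an invariant of the boundary. For straight boundaries it can be expressed through a boundary map in K-theory \cite{KRS,PS,Kubota,BKR}. Curved boundaries in the plane were treated analytically by Drouot and Zhu \cite{DZ}.

Martinian and Stoiber \cite{MS} extended this picture to all dimensions. They replace the position operators by the components of a Dirac-type function $f=(\uf,f_d):\Xx\to\RM^d$, for example the signed distances to $d$ transverse half-spaces. The Dirac operator $D_f$ pairs with the K-theory of the uniform Roe algebra $C^*_u(\Xx)$, and $D_\uf$ pairs with that of the ideal $C^*_u(\Zz\subset\Xx)$ of operators near the boundary. We recall the definitions in Section~\ref{sec:roe}. In Section~\ref{sec:bec} we give a new proof of their main theorem:

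\begin{theorem}\label{th:bec}
Let $\Xx$ be a proper metric space with bounded geometry, $\Yy\subset\Xx$ a half-space with coarse boundary $\Zz$, and $f:\Xx\to\RM^d$ a Dirac-type function adapted to $\Yy$. Then the Mayer-Vietoris boundary map $\partial_\Yy$ satisfies
\[
\langle\partial_\Yy x,[D_\uf]\rangle=(-1)^d\langle x,[D_f]\rangle,\qquad \forall x\in K_{d\bmod 2}(C^*_u(\Xx)).
\]
In particular, this holds for the signed distances to coarsely transverse half-spaces $\Yy_1,\dots,\Yy_d$, with $\Yy=\Yy_d$.
\end{theorem}

The sign depends on the orientation of $\partial_\Yy$, see Remark~\ref{rem:sign}. The proof in \cite{MS} computes an unbounded Kasparov product. Since Roe algebras are not separable, it passes through Skandalis' variant of KK-theory, a net of separable subextensions and Kucerovsky's criterion. We use only the stability of the Fredholm index. The point is that the edge symbol $\uf/|\uf|$ varies slowly on every conical neighborhood of the boundary. On such a neighborhood one can exchange the sharp half-space projection for a function of the polar angle of $f$, and this turns the edge index into the bulk index.

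For $d=2$ this is close to the passage from the flux insertion index to Kitaev's index \cite{Kitaev} in the work of Fonseca et al.\ \cite{FSSWY} and of Bols, Schenker and Shapiro \cite{BSS}, who also use cones and move the Fermi projection into an exponent. Pairing Roe algebras with slowly varying functions goes back to Higson and Roe \cite{Roe,HR}. Bunke and Ludewig \cite{BL} relate such pairings to Mayer-Vietoris maps within coarse homotopy theory.

Section~\ref{sec:degree} treats the second result of \cite{MS}. Here our only contribution is a shorter homotopy.

\begin{theorem}\label{th:degree}
Let $d>1$, let $f:\RM^d\to\RM^d$ be a continuous Dirac-type function, and let $\deg(f)$ be the degree of $f/|f|$ on a large sphere. Then $[D_f]=\deg(f)[D_{\mathrm{std}}]$ in $K^{d\bmod 2}(C^*_u(\RM^d))$, where $D_{\mathrm{std}}$ belongs to the identity function.
\end{theorem}

In Section~\ref{sec:kubo} we turn to the Kubo cocycle
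\[
\eta_F(a_0,\dots,a_d)=\sum_{\sigma\in S_d}(-1)^\sigma\Tr\big(a_0[F_{\sigma(1)},a_1]\cdots[F_{\sigma(d)},a_d]\big).
\]
Here $F_j=2P_j-1$, and $P_j$ is a \emph{switch function} for $f_j$: a Borel function $\Xx\to[0,1]$ which, for some $r\geq0$, equals $1$ on $\{f_j>r\}$ and $0$ on $\{f_j<-r\}$. For instance, the indicator of a Borel half-space is a switch function for its signed distance. The arguments lie in the unitization of the Schwartz algebra $\Ss^1_u(\Zz\subset\Xx)$, and $s(\cdot)$ denotes the scalar part.

\begin{theorem}[Kubo Formula]\label{th:kubo}
Let $\Xx$ have polynomial growth, let $\varnothing\neq\Zz\subset\Xx$ be closed, and let $f:\Xx\to\RM^d$, $d\geq1$, be a polynomially proper $\Zz$-Dirac-type function. For every projection $e$, respectively unitary $u$, in $M_N(\Ss^1_u(\Zz\subset\Xx)^+)$ one has
\begin{align*}
\langle[e]_0-[s(e)]_0,[D_f]\rangle&=\frac{(-i\pi)^k}{d!!}\,\eta_F(e,\dots,e) && \text{if } d=2k,\\
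\langle[u]_1,[D_f]\rangle&=-\frac{(-i\pi)^k}{2^d\,d!!}\,\eta_F(u^*,u,\dots,u^*,u) && \text{if } d=2k+1.
\end{align*}
\end{theorem}

The bulk formula of \cite{MS} is the case $\Zz=\Xx$. Their edge formula is obtained by applying the theorem to $\uf$ and the boundary of $\Yy$, see Remark~\ref{rem:adapted}. In \cite{MS} it is assumed either that $\Xx$ is coarsely equivalent to $\RM^d$ and the edge class comes from the bulk, or that a certain map into a lattice has bounded multiplicity. We need neither hypothesis. Their proof deforms $f$, and with it the boundary, to a model on $\ZM^d$, where it averages over limit operators. Ours removes one half-space at a time: both sides of the formula change by the same factor under the boundary map, and at $d=0$ it says that the trace of a projection is its rank.

The idea of such a dimension reduction is due to Ludewig and Thiang \cite{LT}, who use it together with algebraic K-theory and coarse cohomology to prove integrality for operators of finite propagation. For straight boundaries, the corresponding duality of Chern numbers is in \cite{KRS,PS}. We perform the inductive step by a direct calculation with a regularized trace. This device is Melrose's \cite{Melrose}, and Moriyoshi and Piazza \cite{MP} observed that its defect is Roe's one-dimensional cocycle.

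Together, Theorems~\ref{th:degree} and~\ref{th:kubo} show that on $\RM^d$ the Kubo pairing of transverse half-spaces is the degree times that of the standard ones. For projections on $\ZM^{2k}$, Drouot \cite{Drouot} recently gave an elementary proof of this consequence using Stokes' theorem. For that identity alone his argument needs less background than ours. It does not treat the index pairings or the edge, which are the subject of the three theorems above.

\section{Roe Algebras and Index Pairings}\label{sec:roe}

\subsection{Roe Algebras and Weights}
Let $\Xx$ be a proper metric space with bounded geometry. We fix a set $\Lambda\subset\Xx$ and a Borel partition of $\Xx$ into cells $Q_\lambda\ni\lambda$, $\lambda\in\Lambda$, of uniformly bounded diameter, such that $\sup_\lambda\#(\Lambda\cap B_r(\lambda))<\infty$ for every $r$. Polynomial growth means that this supremum is bounded by a polynomial in $r$.

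Let $\Hh$ be a separable Hilbert space with a nondegenerate representation of $C_0(\Xx)$, extended to bounded Borel functions. The blocks $a_{\lambda\mu}=\chi_{Q_\lambda}a\chi_{Q_\mu}$ of an operator control its norm by the Schur test
\[
\|a\|^2\leq\Big(\sup_\lambda\sum_\mu\|a_{\lambda\mu}\|\Big)\Big(\sup_\mu\sum_\lambda\|a_{\lambda\mu}\|\Big).
\]
We write $\KM$ for the compact operators, $\equiv$ for equality modulo $\KM$, and $p^\perp=1-p$. Matrix amplifications are usually suppressed.

Let $\CM_u(\Xx)$ be the algebra of finite-propagation operators $a$ that are uniformly locally compact. This means that all $\chi_{B_r(x)}a$ and $a\chi_{B_r(x)}$ lie within $\epsilon$ of operators whose rank is bounded in terms of $r$ and $\epsilon$. Its norm closure is $C^*_u(\Xx)$. A function $f$ is large-scale Lipschitz if $|f(x)-f(y)|\leq L(1+\dist(x,y))$ for some $L$.

\begin{definition}
A weight is a large-scale Lipschitz Borel function $w:\Xx\to[0,\infty)$. We let $A_w$ be the norm closure of the set of $a\in\CM_u(\Xx)$ with $a=\chi_{\{w\leq R\}}a\chi_{\{w\leq R\}}$ for some $R$.
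\end{definition}

This is an ideal of $A_0=C^*_u(\Xx)$ which contains $\KM$ and is stable under multiplication by bounded Borel functions. For $d_\Zz=\dist(\cdot,\Zz)$ we get the relative Roe algebra $A_{d_\Zz}=C^*_u(\Zz\subset\Xx)$. Allowing general weights costs nothing and lets us iterate the boundary map in Section~\ref{sec:kubo}.

\subsection{Dirac-Type Functions}
\begin{definition}
A large-scale Lipschitz Borel function $f:\Xx\to\RM^d$ is $w$-proper if $w+|f|\to\infty$ at infinity. A weight $v$ is polynomially proper if $1+v\geq c\,(1+\dist(x_*,\cdot))^s$ for some $x_*\in\Xx$ and $c,s>0$, and $f$ is polynomially $w$-proper if $w+|f|$ has this property.
\end{definition}

The (polynomially proper) $\Zz$-Dirac-type functions of \cite{MS} are the (polynomially) $d_\Zz$-proper ones, and Dirac-type refers to $\Zz=\Xx$. The \emph{phase} of $f$ is $\hat f=f/|f|$, with $\hat f=(0,\dots,0,1)$ where $f=0$. Call a bounded matrix-valued Borel function $h$ \emph{$w$-slow} if, for every $R$,
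\[
\sup_{y\in B_R(x)}|h(x)-h(y)|\to0\qquad\text{as }x\to\infty\text{ in }\{w\leq R\}.
\]
If $f$ is $w$-proper, then every continuous function of $\hat f$ is $w$-slow, because $|\hat f(x)-\hat f(y)|\leq2|f(x)-f(y)|/|f(x)|$.

\begin{lemma}\label{lem:slow}
Let $a\in A_w$. If $h$ is $w$-slow, then $[h,a]$ is compact. If $h$ tends to $0$ at infinity in each set $\{w\leq R\}$, then $ha$ is compact.
\end{lemma}
\begin{proof}
We may assume that $a_{\lambda\mu}=0$ unless $\dist(\lambda,\mu)\leq R$ and $w(\lambda)\leq R$. The blocks
\[
[h,a]_{\lambda\mu}=(h-h(\lambda))a_{\lambda\mu}-a_{\lambda\mu}(h-h(\lambda)),\qquad\text{respectively}\qquad ha_{\lambda\mu},
\]
are compact and tend to $0$ in norm as $\lambda\to\infty$. By the Schur test their sum converges in norm.
\end{proof}

For a projection $p$ and a unitary $U$ with $[p,U]\equiv0$, put
\[
\ind(p,U)=\Ind(pUp+p^\perp).
\]
This integer is invariant under norm homotopies and simultaneous unitary conjugation, and it vanishes if $[p,U]=0$. Since $U$ has index zero, $\ind(p^\perp,U)=-\ind(p,U)$.

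We use the Clifford matrices of \cite{PS,MS}. For $d=1$, $\gamma_1=1$. If $\gamma'_1,\dots,\gamma'_{d-1}$ are the matrices in dimension $d-1$, then for $j<d$
\[
\gamma_j=\begin{pmatrix}0&\gamma'_j\\ \gamma'_j&0\end{pmatrix},\ \ \gamma_d=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}\ \ (d\text{ even}),\qquad
\gamma_j=\gamma'_j,\ \ \gamma_d=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\ \ (d\text{ odd}).
\]
Let $f$ be $w$-proper and $D_f=\gamma\cdot f=\sum_jf_j\gamma_j$. By Lemma~\ref{lem:slow}, $\gamma\cdot\hat f$ is a Fredholm module over $A_w$ and a locally compact perturbation of $D_f(1+D_f^2)^{-1/2}$. It therefore represents $[D_f]$. Write
\[
\gamma\cdot\hat f=2\Pi_f-1\quad(d\text{ odd}),\qquad \gamma\cdot\hat f=\begin{pmatrix}0&G_f^*\\ G_f&0\end{pmatrix}\quad(d\text{ even}).
\]
The index pairings are the usual ones (\cite[Section 8.7]{HR}, normalized as in \cite[Appendix A]{MS}):
\[
\langle[u]_1,[D_f]\rangle=\ind(\Pi_f,u),\qquad\langle[e]_0-[s(e)]_0,[D_f]\rangle=\ind(e,G_f).
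\]
Here $u$ and $e$ are a unitary and a projection in $M_N(A_w^+)$, and we may always take $s(u)=1$. For $d=0$, $w$-properness means $A_w=\KM$, and the pairing is the identification $K_0(\KM)=\ZM$.

\subsection{Half-Spaces and Boundary Maps}\label{ssec:boundary}
Let $f=(\uf,f_d)$ be $w$-proper. From now on we put
\[
P=\chi_{\{f_d\geq0\}},\qquad w'=w+|f_d|,
\]
so that $\uf$ is $w'$-proper. If $a$ has finite propagation, then $[P,a]=PaP^\perp-P^\perp aP$ is supported where $f_d$ is bounded. Hence $[P,A_w]\subset A_{w'}$, and $a\mapsto P^\perp a$ is a homomorphism $A_w\to A_w/A_{w'}$. Following it by the connecting map in K-theory defines
\[
\partial:K_j(A_w)\to K_{1-j}(A_{w'}).
\]
The textbook formulas for the connecting maps give (see Appendix~\ref{sec:conv})
\begin{equation}\label{eq:boundary}
\partial([e]_0-[s(e)]_0)=[\exp(2\pi i\,ePe)]_1,\qquad \partial[u]_1=[\tilde q]_0-[1\oplus0]_0,
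\end{equation}
where
\[
q=u^*Pu,\qquad\tilde q=S(q\oplus P^\perp)S,\qquad S=\begin{pmatrix}P&P^\perp\\ P^\perp&P\end{pmatrix}=S^*=S^{-1}.
\]

Let $(\Yy)_R$ denote the $R$-thickening of a set $\Yy$. A non-empty closed set $\Zz$ is a \emph{coarse boundary} of $\Yy$ if it lies in some $(\Yy)_R\cap(\Yy^c)_R$ and each of these intersections lies in a thickening of $\Zz$. A Dirac-type function $f$ is \emph{adapted} to $\Yy$ if $f_d$ and $d_\Zz$ are bounded on the same subsets of $\Xx$, and $\{f_d\geq0\}$ has finite Hausdorff distance from $\Yy$. Half-spaces $\Yy_1,\dots,\Yy_d$ are \emph{(polynomially) coarsely transverse} if their signed distances $\delta_{\Yy_j}=\dist(\cdot,\Yy_j^c)-\dist(\cdot,\Yy_j)$ form a (polynomially proper) Dirac-type function. That function is adapted to $\Yy=\Yy_d$, since $\{\delta_\Yy\geq0\}=\overline\Yy$ and $\{|\delta_\Yy|<R\}=(\Yy)_R\cap(\Yy^c)_R$.

\begin{remark}\label{rem:adapted}
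{\rm Let $f$ be adapted to $\Yy$ and $w=0$. Then $A_{w'}=C^*_u(\Zz\subset\Xx)$, and $\partial$ is the Mayer-Vietoris map $\partial_\Yy$. To see this, recall from \cite{HRY} that the ideals $I_+=C^*_u(\Yy\subset\Xx)$ and $I_-=C^*_u(\Yy^c\subset\Xx)$ have intersection $I=C^*_u(\Zz\subset\Xx)$, and that $\partial_\Yy$ is the projection of $A_0/I=I_+/I\oplus I_-/I$ onto a summand, followed by the connecting map. We take the summand $I_-/I$. The set $\{f_d\geq0\}$ lies in a thickening of $\Yy$. On $\Yy\cap\{f_d<0\}$ the function $f_d$ is bounded, so $\{f_d<0\}$ lies in a thickening of $\Yy^c$. Thus $PA_0\subset I_+$ and $P^\perp A_0\subset I_-$, and the projection is $a\mapsto P^\perp a$.

Note also that $|f_d|\leq C(1+d_\Zz)$. So if $f$ is polynomially proper, then $\uf$ is a polynomially proper $\Zz$-Dirac-type function.} $\diamond$
\end{remark}

\section{Bulk-edge correspondence}\label{sec:bec}

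By Remark~\ref{rem:adapted}, Theorem~\ref{th:bec} is the case $w=0$ of the following statement.

\begin{theorem}\label{th:becw}
If $f:\Xx\to\RM^d$, $d\geq1$, is $w$-proper, then
\[
\langle\partial x,[D_\uf]\rangle=(-1)^d\langle x,[D_f]\rangle,\qquad\forall x\in K_{d\bmod2}(A_w).
\]
\end{theorem}

\subsection{The Conical Ideal}
Let $d\geq2$ and let $n$ be the phase of $\uf$. In polar coordinates,
\[
\hat f=(\rho\,n,\cos\alpha),\qquad\rho=\sin\alpha,\qquad\alpha\in[0,\pi],\qquad P=\chi_{\{\alpha\leq\pi/2\}}.
\]
The functions $\alpha$, $\rho$ and $\rho n$ are $w$-slow, whereas $n$ need not be. Let $B$ be the $C^*$-algebra generated by $A_w$ and the bounded scalar Borel functions. By Lemma~\ref{lem:slow}, $w$-slow functions commute with $B$ modulo $\KM$. In particular,
\[
J=\overline{\rho B+\KM}
\]
is an ideal of $B$.

\begin{lemma}\label{lem:cone}
The ideal $J$ contains $A_{w'}$ and every Borel function $h$ with $|h|\leq\rho$. Moreover, $[n_j,J]\subset\KM$ for every $j$.
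\end{lemma}
\begin{proof}
On each set $\{w'\leq R\}$ we have $\rho\to1$ at infinity, so $(1-\rho)A_{w'}\subset\KM$ by Lemma~\ref{lem:slow}. A function with $|h|\leq\rho$ is $\rho$ times a bounded Borel function. Finally, $[n_j,\rho b]=[\rho n_j,b]-[\rho,b]n_j$ is compact for $b\in B$.
\end{proof}

\subsection{Proof of the Main Result}
\begin{proof}[Proof of Theorem~\ref{th:becw}]
For $d=1$ we have $\Pi_f=P$ and $A_{w'}=\KM$. The connecting map is the Fredholm index, so $\partial[u]_1=\ind(P^\perp,u)=-\ind(P,u)$, as claimed.

\smallskip
\emph{Even $d$.} Let $x=[e]_0-[s(e)]_0$, and put $\Pi=\Pi_\uf$ and $\phi=1-\alpha/\pi$. Then
\[
G_f=\sin\alpha\,(2\Pi-1)+i\cos\alpha=ie^{i\alpha}\,U,\qquad U=1+\Pi\,(e^{2\pi i\phi}-1).
\]
The path $e^{-it(\alpha+\pi/2)}G_f$ joins $G_f$ to $U$ through $w$-slow unitaries, so $\ind(e,G_f)=\ind(e,U)$. Now define
\[
v_t=\exp\big(2\pi i\,e((1-t)\phi+tP)e\big),\qquad t\in[0,1].
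\]
Since $|\phi-P|\leq\rho$, Lemma~\ref{lem:cone} shows that $\phi-P$ and $[P,e]$ lie in $J$. Modulo $J$ the exponent is therefore $2\pi i$ times a projection. Hence $v_t\in1+J$, and $v_t$ commutes with $\Pi$ modulo $\KM$. Since $\phi$ and $U$ commute with $e$ modulo $\KM$,
\[
eUe+e^\perp\equiv1+\Pi\,(e^{2\pi i\phi}-1)e\equiv1+\Pi\,(v_0-1)\equiv\Pi v_0\Pi+\Pi^\perp.
\]
It follows that $\ind(e,G_f)=\ind(\Pi,v_0)=\ind(\Pi,v_1)$. By \eqref{eq:boundary}, the last number is $\langle\partial x,[D_\uf]\rangle$.

\smallskip
\emph{Odd $d\geq3$.} Let $x=[u]_1$, and put $G=G_\uf$, $c=\cos(\alpha/2)$ and $s=\sin(\alpha/2)$. Then
\[
\Pi_f=\frac12\begin{pmatrix}1+\cos\alpha&\sin\alpha\,G^*\\ \sin\alpha\,G&1-\cos\alpha\end{pmatrix}=VV^*,\qquad V=\begin{pmatrix}c\\ sG\end{pmatrix},\qquad V^*V=1.
\]
Thus $\ind(\Pi_f,u)=\Ind(V^*uV)$. As $c$ and $s$ are $w$-slow,
\[
V^*uV\equiv c^2u+s^2G^*uG=T+G^*[G,(c^2-P)u],\qquad T=Pu+P^\perp G^*uG.
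\]
The commutator is compact by Lemma~\ref{lem:cone}, because $|c^2-P|\leq\rho$. Therefore
\[
\ind(\Pi_f,u)=\Ind(T)=\Ind(GTu^*)=\Ind(PG+P^\perp uGu^*).
\]
The unitary $G$ commutes with $P$. It commutes with $q=u^*Pu$ modulo $\KM$, since $q-P\in A_{w'}$. So the last operator is block diagonal with respect to $P$ modulo $\KM$, and its index is
\[
\ind(P,G)+\ind(P^\perp,uGu^*)=0+\ind(q^\perp,G)=-\ind(q,G).
\]
Finally, $S$ commutes with $G$, so \eqref{eq:boundary} gives $\langle\partial x,[D_\uf]\rangle=\ind(\tilde q,G)=\ind(q,G)$.
\end{proof}

\section{The Degree in Euclidean Space}\label{sec:degree}

In this section $\Xx=\RM^d$ and $w=0$.

\begin{proof}[Proof of Theorem~\ref{th:degree}]
Choose $R>0$ with $f\neq0$ on $\{|x|\geq R\}$. For $t\in[R,\infty]$ let $r_t$ be the radial retraction onto the closed ball of radius $t$, with $r_\infty=\mathrm{id}$, and put $h_t=\hat f\circ r_t$. This path is continuous in $t$, uniformly on bounded sets.

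It is also slow uniformly in $t$. Given $\ell,\epsilon>0$, choose $T>R$ such that $|\hat f(x)-\hat f(y)|<\epsilon$ whenever $|x|,|y|\geq T$ and $|x-y|\leq\ell$. For $t\geq T$ the same bound holds for $h_t$, since $r_t$ is $1$-Lipschitz and preserves $\{|x|\geq T\}$. For $t\leq T$ we have $|r_tx-r_ty|\leq2T\ell/|x|$. The bound then holds for all large $|x|$, because $\hat f$ is uniformly continuous on $\{R\leq|x|\leq T\}$.

The sum in the proof of Lemma~\ref{lem:slow} therefore converges uniformly in $t$, so $t\mapsto[\gamma\cdot h_t,a]$ is a norm-continuous path of compact operators for each $a\in A_0$. Thus the strongly continuous family $\gamma\cdot h_t$ is a homotopy of Kasparov cycles. It ends at $\gamma\cdot\hat f$. Outside a bounded set it starts at $\gamma\cdot\psi(x/|x|)$, where $\psi:\SM^{d-1}\to\SM^{d-1}$ has degree $\deg(f)$.

We conclude as in \cite{MS}. A continuous function on $\SM^{d-1}$ with values in unitaries ($d$ even) or projections ($d$ odd) has a slow radial extension, and so defines a Fredholm module. This respects homotopies and direct sums, and constant functions give degenerate modules. We obtain a homomorphism $\widetilde K^{d-1}(\SM^{d-1})\to K^d(A_0)$. It sends the class $\beta$ of the symbol $x\mapsto\gamma\cdot x$ to $[D_{\mathrm{std}}]$, and $\psi^*\beta$ to $[D_f]$. A self-map of a sphere acts on reduced K-theory by its degree, so $\psi^*\beta=\deg(f)\beta$.
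\end{proof}

\section{Kubo formula}\label{sec:kubo}

We now assume that $\Xx$ has polynomial growth.

\subsection{Schwartz algebras}
For a weight $v$, let $\Mm_v$ be the space of bounded operators with
\[
\sup_{\lambda,\mu}\|a_{\lambda\mu}\|\,(1+\dist(\lambda,\mu))^k(1+v(\lambda))^k<\infty\qquad\text{for all }k.
\]
Define $\Ss_v\subset\Mm_v$ in the same way using the trace norm of the blocks. The Schwartz algebra of \cite{MS} is $\Ss^1_u(\Zz\subset\Xx)=\Ss_{d_\Zz}$. The following routine facts are proved in Appendix~\ref{sec:schwartz}.

\begin{lemma}\label{lem:schwartz}
\leavevmode
\begin{enumerate}
\item[(i)] The Fr\'echet spaces $\Mm_v$ and $\Ss_v$ are $*$-invariant, and $\Ss_v\subset A_v$. Multiplication is continuous from $\Mm_v\times\Mm_{v'}$ to $\Mm_{v+v'}$ and from $\Mm_v\times\Ss_{v'}$ to $\Ss_{v+v'}$.
\item[(ii)] Entire power series converge in $\Mm_0$.
\item[(iii)] If $v+v'$ is polynomially proper, then $\Ss_{v+v'}$ embeds continuously in the trace class, and $\Tr(ab)=\Tr(ba)$ for $a\in\Mm_v$ and $b\in\Ss_{v'}$.
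\end{enumerate}
\end{lemma}

Let $P_j$ be a switch function for $f_j$, and put $f_j^\pm=\max(\pm f_j,0)$. Then $P_j\in\Mm_{f_j^-}$ and $P_j^\perp\in\Mm_{f_j^+}$. The identity $[P_j,a]=P_jaP_j^\perp-P_j^\perp aP_j$ shows that $[P_j,\cdot]$ maps $\Mm_v$ to $\Mm_{v+|f_j|}$ and $\Ss_v$ to $\Ss_{v+|f_j|}$. Together with (iii), it also gives
\begin{equation}\label{eq:closed}
\Tr[P_j,a]=0\qquad\text{if $a\in\Ss_v$ and $v+|f_j|$ is polynomially proper.}
\end{equation}

\subsection{Kubo cocycles}
We write the Kubo cocycle as the character of a cycle in the sense of Connes \cite{Connes}. Let $\ep_1,\dots,\ep_m$ be anticommuting symbols of degree one. For $I\subset\{1,\dots,m\}$ let $\ep_I$ be their ordered product and $v_I=\sum_{j\in I}|f_j|$. Put
\[
\Omega=\bigoplus_I\Mm_{v_I}\ep_I,\qquad\Omega_v=\bigoplus_I\Ss_{v+v_I}\ep_I,\qquad\dd(a\ep_I)=\sum_{j=1}^m[P_j,a]\,\ep_j\ep_I.
\]
Since the $P_j$ commute, $\Omega$ is a differential graded algebra, and $\Omega_v$ is a differential ideal. Commutators of forms are graded. If $(f_1,\dots,f_m)$ is polynomially $v$-proper and $x\in\Omega_v$, let $\int x$ be the trace of the coefficient of $\ep_1\cdots\ep_m$. By Lemma~\ref{lem:schwartz}(iii) and \eqref{eq:closed},
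\[
\int[x,y]=0,\qquad\int\dd x=0\qquad(x\in\Omega_v,\ y\in\Omega).
\]
For projections and unitaries over $\Ss_v^+$ define
\[
C_{2k}(e)=\int e\,(\dd e)^{2k},\qquad C_{2k+1}(u)=\int(u^*\dd u)^{2k+1},
\]
with $m=2k$ and $m=2k+1$ respectively, except that $C_0(e)=\Tr(e-s(e))$. Since $F_j=2P_j-1$ and $\dd u^*\dd u=-(u^*\dd u)^2$, for $m=d$ we have
\begin{equation}\label{eq:eta}
\eta_F(e,\dots,e)=2^dC_d(e),\qquad\eta_F(u^*,u,\dots,u^*,u)=(-1)^k2^dC_d(u).
\end{equation}
The scalar part of the first argument of $\eta_F$ contributes an exact form, so it may be kept or dropped. We will also use
\begin{equation}\label{eq:MC}
\dd(\omega^{2j})=0,\qquad\dd(\omega^{2j+1})=-\omega^{2j+2}\qquad\text{for }\omega=u^*\dd u.
\end{equation}

The inductive step is the following counterpart of Theorem~\ref{th:becw}, for the representatives in \eqref{eq:boundary}.

\begin{proposition}\label{prop:step}
Let $f:\Xx\to\RM^d$, $d\geq1$, be polynomially $w$-proper.
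\begin{enumerate}
\item[(i)] If $d=2k$ and $e\in M_N(\Ss_w^+)$ is a projection, then $\exp(2\pi i\,ePe)\in1+M_N(\Ss_{w'})$ and
\[
C_{d-1}\big(\exp(2\pi i\,ePe)\big)=(-1)^{k-1}\pi i\binom{2k}{k}\,C_d(e).
\]
\item[(ii)] If $d=2k+1$ and $u\in1+M_N(\Ss_w)$ is unitary, then $\tilde q\in(1\oplus0)+M_{2N}(\Ss_{w'})$ and
\[
C_{d-1}(\tilde q)=(-1)^k\frac{(k!)^2}{(2k+1)!}\,C_d(u).
\]
\end{enumerate}
\end{proposition}

Let us first see how this implies the Kubo formula.

\begin{proof}[Proof of Theorem~\ref{th:kubo}]
We claim that for every weight $w$ and every polynomially $w$-proper $f$, the index pairing of a projection or unitary over $\Ss_w^+$ equals $c_dC_d$, where
\[
c_{2k}=\frac{(-2\pi i)^k}{k!},\qquad c_{2k+1}=-\frac{(2\pi i)^k\,k!}{(2k+1)!}.
\]
Replacing $u$ by $s(u)^*u$ changes neither side, so we may take $s(u)=1$. For $d=0$ the claim holds because the trace induces the identification $K_0(\KM)=\ZM$. For $d\geq1$, the function $\uf$ is polynomially $w'$-proper. Theorem~\ref{th:becw}, the claim for $d-1$ and Proposition~\ref{prop:step} then prove the claim for $d$, since
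\[
c_{2k}=(-1)^{k-1}\pi i\binom{2k}{k}c_{2k-1},\qquad c_{2k+1}=-(-1)^k\frac{(k!)^2}{(2k+1)!}\,c_{2k}.
\]
Now take $w=d_\Zz$ and use \eqref{eq:eta}.
\end{proof}

\subsection{The Trace Defect}
Let $f$ be as in Proposition~\ref{prop:step}, with $d\geq2$. From now on forms are taken in the first $m=d-1$ directions, so $\int$ is defined on $\Omega_{w'}$. The projection $P$ is a switch function for $f_d$, and $P-P_d\in\Mm_{|f_d|}$.

Let $\hat x\in\Omega$, and let $x$ lie in $\Omega_w$ up to a scalar matrix. We write $\hat x\sim x$ if $\hat x-Px\in\Omega_{w'}$. Since $P^2=P$, $\dd P=0$ and $[P,x]\in\Omega_{w'}$, the pairs $\hat x\sim x$ form a differential graded algebra. For a pair of top degree define
\[
\reg(\hat x)=\int(\hat x-P_dx).
\]
The second member $x$ of the pair will always be clear from the context.

\begin{lemma}\label{lem:defect}
For homogeneous pairs $\hat x\sim x$ and $\hat y\sim y$ of suitable degrees, with $y\in\Omega_w$,
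\[
\reg(\dd\hat x)=0,\qquad\reg[\hat x,\hat y]=\int x\,[P_d,y].
\]
\end{lemma}
\begin{proof}
For the first identity we may subtract the closed pair $Ps(x)\sim s(x)$ and assume $x\in\Omega_w$. Then $\hat x-P_dx\in\Omega_{w'}$ and $\reg(\dd\hat x)=\int\dd(\hat x-P_dx)=0$. For the second, write
\[
[\hat x,\hat y]-P_d[x,y]=[\hat x,\hat y-P_dy]+[\hat x-x,P_dy]-[P_d,x]\,y.
\]
The first term has integral zero because $\hat y-P_dy\in\Omega_{w'}$. So does the second, by Lemma~\ref{lem:schwartz}(iii): the coefficients of $\hat x-x=(\hat x-Px)-P^\perp x$ lie in $\Mm_{f_d^++v_I}$, and those of $P_dy$ lie in $\Ss_{w+f_d^-+v_I}$. By \eqref{eq:closed}, the third term has integral $\int x[P_d,y]$.
\end{proof}

\subsection{Proof of the Inductive Step}
\begin{proof}[Proof of Proposition~\ref{prop:step}(i)]
Let $a=ePe$, so that $a\sim e$ and $a^2-a\in\Ss_{w'}$. For $\theta\in[0,2\pi]$ put
\[
z=e^{i\theta},\qquad\hat g=\exp(i\theta a),\qquad g=\exp(i\theta e)=1+(z-1)e.
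\]
We have $\hat g=1+(z-1)a+(a^2-a)\Phi(\theta,a)$ for an entire function $\Phi$ of two variables. By Lemma~\ref{lem:schwartz}, $\hat g-Pg-P^\perp$ is therefore a smooth path in $\Ss_{w'}$. In particular, $\exp(2\pi i\,a)\in1+\Ss_{w'}$. It also follows that $\hat\omega=\hat g^*\dd\hat g\sim\omega=g^*\dd g$, and $\hat\xi=ia\sim\xi=ie$. Since $\omega=0$ at $\theta=0$ and $\theta=2\pi$, the function
\[
W(\theta)=\reg(\hat\omega^{2k-1})
\]
satisfies $W(0)=0$ and $W(2\pi)=C_{d-1}(\exp(2\pi i\,a))$.

We have $\partial_\theta\omega=\dd\xi+[\omega,\xi]$. For $j+l=2k-2$, formula \eqref{eq:MC} then gives
\[
\omega^j(\partial_\theta\omega)\,\omega^l=\begin{cases}-\dd(\omega^j\xi\omega^l)&j,l\text{ odd},\\ \dd(\omega^j\xi\omega^l)-[\omega^j\xi\omega^l,\omega]&j,l\text{ even},\end{cases}
\]
and the same identities hold with hats. Explicitly, using $e\,\dd e=\dd e\,e^\perp$,
\[
\omega=(1-\bar z)\,e\,\dd e+(z-1)\,e^\perp\dd e,\qquad\omega^2=-|1-z|^2(\dd e)^2,
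\]
and $(\dd e)^2$ commutes with $e$. There are $k$ terms with $j,l$ even, so Lemma~\ref{lem:defect} yields
\[
W'(\theta)=-ik\,(-1)^{k-1}|1-z|^{2k-2}\int(\dd e)^{2k-2}\,e[P_d,\omega]e.
\]
With $b=[P_d,e]$ one has $eP_de^\perp=-eb$ and $e^\perp P_de=be$, and hence
\[
e[P_d,\omega]e=e\big((1-z)\,b\,\dd e-(1-\bar z)\,\dd e\,b\big)e.
\]
Both $1-z$ and $1-\bar z$ have real part $\frac12|1-z|^2$, and their imaginary parts are odd in $\theta$. Since $\int_0^{2\pi}|1-z|^{2k}\,d\theta=2\pi\binom{2k}{k}$, integration gives
\[
W(2\pi)=(-1)^{k-1}\pi i\binom{2k}{k}\cdot k\int e\,(\dd e)^{2k-2}(\dd e\,b-b\,\dd e).
\]
The differential of $e$ in all $d$ directions is $\dd e+b\ep_d$, and its square is $(\dd e)^2+(\dd e\,b-b\,\dd e)\ep_d$. By cyclicity, the factor $k\int(\cdots)$ is therefore $C_d(e)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}(ii)]
The first assertion holds because $q-P=u^*[P,u]\in\Ss_{w'}$ and $S(P\oplus P^\perp)S=1\oplus0$.

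If $k=0$, then $C_0(\tilde q)=\Tr(u^*[P,u])$. This equals $C_1(u)=\Tr(u^*[P_1,u])$. Indeed, for $h=P-P_1$ the operators $u^*h(u-1)$ and $u^*(u-1)h$ have the same trace, by Lemma~\ref{lem:schwartz}(iii).

Let $k\geq1$. As $\dd S=0$ and $\dd P=0$, we have $C_{2k}(\tilde q)=\int q(\dd q)^{2k}$. Replacing $u$ by $u^*$ changes the sign of $C_d(u)$. It thus suffices to show that $p=uPu^*$ satisfies
\begin{equation}\label{eq:odd}
\int p\,(\dd p)^{2k}=(-1)^{k-1}\frac{(k!)^2}{(2k+1)!}\,C_d(u).
\end{equation}
Put $\omega=u^*\dd u$ and $\hat\omega=P\omega P\sim\omega$. For $t\in[0,1]$ consider the curvature
\[
K_t=t\,\dd\hat\omega+t^2\hat\omega^2\sim(t^2-t)\,\omega^2.
\]
We have $K_0=0$, $K_1=-P\omega P^\perp\omega P=P[\omega,P]^2$ and $\dd p=u[\omega,P]u^*$. So the left-hand side of \eqref{eq:odd} is $\reg(K_1^k)-\reg(K_0^k)$. The derivation $\nabla_t=\dd+t[\hat\omega,\cdot]$ satisfies $\nabla_tK_t=0$ and $\nabla_t\hat\omega=\partial_tK_t$. Hence
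\[
\partial_t(K_t^k)=\nabla_tY_t=\dd Y_t+t[Y_t,\hat\omega],\qquad Y_t=\sum_{j=0}^{k-1}K_t^j\,\hat\omega\,K_t^{k-1-j}\sim k(t^2-t)^{k-1}\omega^{2k-1}.
\]
By Lemma~\ref{lem:defect},
\[
\int p\,(\dd p)^{2k}=\Big(\int_0^1kt(t^2-t)^{k-1}dt\Big)\int\omega^{2k-1}[P_d,\omega]=(-1)^{k-1}\frac{(k!)^2}{(2k)!}\int\omega^{2k-1}[P_d,\omega].
\]
Let $\beta=u^*[P_d,u]\in\Ss_{w'}$, so that $[P_d,\omega]=\dd\beta+\omega\beta-\beta\omega$. By \eqref{eq:MC} and graded cyclicity, these three terms contribute $-1$, $1$ and $1$ times $\int\omega^{2k}\beta$ to the last integral. On the other hand, the Maurer-Cartan form of $u$ in all $d$ directions is $\omega+\beta\ep_d$, so cyclicity gives $C_d(u)=(2k+1)\int\omega^{2k}\beta$. This proves \eqref{eq:odd}.
\end{proof}

\appendix

\section{Conventions for the boundary maps}\label{sec:conv}

We use the connecting maps $\Delta$ of \cite[Chapters 9 and 12]{RLL}. If a projection $p$ in the quotient has the self-adjoint lift $a$, then $\Delta[p]_0=-[\exp(2\pi ia)]_1$. If $y$ is a unitary in the quotient and $y\oplus y^*$ has the unitary lift $W$, then $\Delta[y]_1=[W(1\oplus0)W^*]_0-[1\oplus0]_0$.

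Let $\tau(a)=Pa$ and $\tau^\perp(a)=P^\perp a$, as maps $A_w\to A_w/A_{w'}$. They have orthogonal ranges and add up to the quotient map, so exactness gives
\[
\partial=\Delta\tau^\perp_*=-\Delta\tau_*.
\]
By naturality we may compute $\Delta$ in the extension $0\to A_{w'}\to B\to B/A_{w'}\to0$, where $B$ is generated by $A_w$ and the bounded Borel functions. The projection $Pe$ in the quotient lifts to $ePe$, and $Ps(e)$ lifts to a projection. This gives the first formula in \eqref{eq:boundary}.

Next, $-\tau_*[u]_1$ is the class of $y=Pu^*+P^\perp$. The unitary $W=S(u^*\oplus1)S(1\oplus u)$ lifts $y\oplus y^*$. Since $S(1\oplus0)S=P\oplus P^\perp$, we get $W(1\oplus0)W^*=\tilde q$, which is the second formula.

\begin{remark}\label{rem:sign}
{\rm Exchanging $\Yy$ and $\Yy^c$ reverses the sign of the Mayer-Vietoris map. We have oriented it so that Theorem~\ref{th:bec} has the sign $(-1)^d$ stated in \cite{MS}. Read literally, the conventions there (the summand $I_+/I$, with the connecting maps of \cite{RLL}) give $\Delta\tau_*=-\partial$, and for that map the sign is $(-1)^{d-1}$. This can be seen at $d=1$, where both sides then equal $\Ind(PuP+P^\perp)$. Theorems~\ref{th:degree} and~\ref{th:kubo} do not depend on this choice, and our constants in the Kubo formula agree with those of \cite{MS}.} $\diamond$
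\end{remark}

\section{Estimates for the Schwartz algebras}\label{sec:schwartz}

\begin{proof}[Proof of Lemma~\ref{lem:schwartz}]
Put $\ell(\lambda,\mu)=1+\dist(\lambda,\mu)$. We have
\[
\ell(\lambda,\nu)\leq\ell(\lambda,\mu)\,\ell(\mu,\nu),\qquad1+v(\lambda)\leq C\,\ell(\lambda,\mu)(1+v(\mu)),\qquad\sup_\lambda\sum_\mu\ell(\lambda,\mu)^{-k}<\infty,
\]
the last for large $k$, by polynomial growth.

(i) The second inequality gives $*$-invariance. Applying all three to $(ab)_{\lambda\nu}=\sum_\mu a_{\lambda\mu}b_{\mu\nu}$, together with $1+v+v'\leq(1+v)(1+v')$, gives the product estimates. Completeness follows from the Schur test. So does the norm convergence to $a\in\Ss_v$ of its truncations to the blocks with $\ell(\lambda,\mu)\leq R$ and $v(\lambda)\leq R$. These truncations lie in $A_v$, because an operator of trace norm at most $C$ is within $C/n$ of one of rank at most $n$.

(ii) The topology of $\Mm_0$ is also defined by the norms $\sup_\lambda\sum_\mu\|a_{\lambda\mu}\|\,\ell(\lambda,\mu)^k$, which are submultiplicative.

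(iii) Polynomial properness and polynomial growth give $\sum_\lambda(1+v(\lambda)+v'(\lambda))^{-k}<\infty$ for large $k$. Hence the trace norms of the blocks of an element of $\Ss_{v+v'}$ are summable, with a bound by one of its seminorms. In the same way $\sum_{\lambda,\mu}\|a_{\lambda\mu}\|\,\|b_{\mu\lambda}\|_1<\infty$. Both $\Tr(ab)$ and $\Tr(ba)$ therefore equal $\sum_{\lambda,\mu}\Tr(a_{\lambda\mu}b_{\mu\lambda})$.
\end{proof}

\end{document}
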